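# On the detectability of gravitational wave echoes with unknown intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most searches for gravitational wave echoes use constant interval echo (CIE) templates. Wang, Zhang, Zhou and Piao showed with injections that a linear drift of the interval can call for unequal interval echo (UIE) templates. We treat an arbitrary drift analytically, and find the signal-to-noise ratio $\rho_*$ that the best possible search needs in Gaussian noise. Let $W$ be the interval times the angular frequency of the echoes, and let the interval change by at most a fraction $r$ per echo. For $N\le W^2$ separated echoes of comparable amplitude we prove that
$$\rho_*^2\asymp\ln W+N\ln\left(1+\sqrt{W\min(r,1/N)}\right).$$
Explicit searches reach this threshold, and no search improves on it by more than a constant factor. CIE templates start to fail at $rWN^2\sim1$, and adding a few timing parameters does not repair the loss. In two regimes of strong drift we also obtain the exact leading constant. In one of them, the optimal search links only the loudest echoes and needs a squared signal-to-noise ratio of $\frac43\ln(rW)$ per echo.

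## I. Introduction

The LIGO–Virgo–KAGRA network has recorded hundreds of compact binary mergers, whose remnants are now routinely compared with the black holes of general relativity [1]. The prompt ringdown, however, mainly probes the photon sphere. If the remnant is an exotic compact object with a reflecting surface in place of a horizon, the trapped radiation leaks out later as a train of gravitational wave (GW) echoes [2, 3].

The interval between echoes measures the size of the cavity, and templates usually take it to be constant [4, 5]. The recent model-agnostic search of Ref. [6], which combines of order a hundred echoes, likewise assumes a uniform frequency comb. Yet the cavity can evolve, for example when a wormhole pinches off [7] or when the object absorbs part of the radiation [8].

Wang, Zhang, Zhou and Piao [9] injected ten echoes whose interval grows by a fixed fraction $r$ per echo. They found that constant interval echo (CIE) templates misread the signal once $r$ exceeds the relative error on the interval. They proposed adding unequal interval echo (UIE) templates with this linear law, and unequal intervals have since been included in a search of LIGO data [10]. The true drift law is unknown, however. To our knowledge, it has not been established which search should then be used, or how much sensitivity must be lost.

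In this paper, we answer these questions for every drift law of a given size. We first locate the point at which CIE templates fail, and show that the UIE templates of Ref. [9] also fail against a general drift. We then determine the detection threshold of the best possible search up to a constant factor, and asymptotically exactly in two regimes.

Several tools come from other problems. Searching chains of short templates by dynamic programming was developed for chirps in Refs. [11, 12]. The closest lower bounds are those of Arias-Castro, Candès, Helgason and Zeitouni [13] for a path hidden in a graph. They determine the threshold on a binary tree, and on a planar lattice up to logarithms, using the unpredictable paths of Ref. [14]. Echo trains differ because the path is smooth, the pulses oscillate, and any pulse of one train can overlap any pulse of another. The saturated value of our threshold is the known rate for an unstructured sparse signal [15]. For the exact constants we borrow size-biasing from directed polymers [16], and fractional moments and the use of rare favorable sites from pinning models [17].

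The paper proceeds as follows. Sec. II defines the signals. Sec. III studies the mismatch of fixed template families and proves the main overlap estimate. Sec. IV derives the detection thresholds, and Sec. V discusses their implications and limits.

## II. Waveform templates

We use whitened data $d=h+\nu$. The inner product is that of $L^2$, and $\langle\nu,f\rangle$ is Gaussian with zero mean and variance $\|f\|^2$. Time is measured in units of $1/\Omega$, where $\Omega$ bounds the root-mean-square angular frequency of an echo. A train with arrival times $t=(t_1,\dots,t_N)$ is
$$h_t(x)=\sum_{n=1}^N A_n\,g_n(x-t_n).\tag{1}$$
The pulses $g_n$ are real and known, vanish outside $[0,\ell]$, and obey
$$\|g_n\|=1,\qquad \|g_n'\|\le1,\qquad \int g_n=0 .\tag{2}$$
The last condition reflects the detector's lack of sensitivity at zero frequency. The shapes may vary with $n$, and they absorb signs such as $(-1)^n$. Since $\|g_n(\cdot-x)-g_n(\cdot-y)\|\le|x-y|$, we have
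$$\langle g_n(\cdot-x),g_n(\cdot-y)\rangle\ge1-\tfrac12(x-y)^2 .\tag{3}$$

Let $W$ be the shortest allowed interval in these units. We assume that $W$ exceeds a sufficiently large constant, in particular $W\ge20\ell$, and that $1\le N\le W^2$. The pulses of a train are then orthogonal, and each overlaps at most one pulse of another train.

The ratios of the amplitudes $A_n>0$ are known. We write
$$\rho^2=\sum_nA_n^2,\qquad \mu=\max_nA_n,\qquad Q=N\mu^2/\rho^2 ,$$
so that $\rho$ is the signal-to-noise ratio (SNR). Equal amplitudes give $Q=1$. The profile $A_n\propto1/(3+n)$ with $N=10$ of Ref. [9] gives $Q<3$. The intervals are $\Delta_n=t_{n+1}-t_n$.

• **CIE template.** All $\Delta_n$ are equal.

• **UIE template.** The difference $\Delta_{n+1}-\Delta_n$ is constant, as in Ref. [9].

• **General drift.** For $0\le r\le1$, the class $\mathcal T(r)$ contains all arrival times with
$$W\le t_1\le2W,\qquad W\le\Delta_n\le2W,\qquad|\Delta_{n+1}-\Delta_n|\le\kappa\equiv rW.\tag{4}$$

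The fitting factor FF of a template family is its largest normalized overlap with the signal. A *search* is any rule that decides from $d$ whether echoes are present. Fix a false alarm probability $\alpha\le0.1$. The *threshold* $\rho_*$ is the infimum of the SNRs at which some search with false alarm probability at most $\alpha$ detects every train in $\mathcal T(r)$ with probability at least $0.9$.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\ell$ and $Q$ unless stated otherwise. The symbol $\asymp$ means equality up to such constants.

## III. Parameter inference and model selection

• **When a drift is measurable.** Take equal amplitudes, $\|g_n'\|=1$, and a UIE signal with second difference $\kappa$. To leading order in $\kappa$, its squared distance from the closest CIE waveform is $\mu^2$ times the sum of squared residuals of a straight-line fit to $t_n$. This equals $\rho^2\kappa^2(N^2-1)(N^2-4)/720$. The Fisher error on a constant interval is $\sigma_\Delta^2=12/[\rho^2(N^2-1)]$. With $\epsilon=\sigma_\Delta/W$, we obtain
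$$\min\|h_t-h_{\rm CIE}\|^2\simeq\frac{N^2-4}{60}\left(\frac r\epsilon\right)^2 .\tag{5}$$
Waveforms become distinguishable at about unit distance [18]. The criterion $r>\epsilon$ of Ref. [9] is thus recovered at $N=8$, close to the value used there. For long trains it should be replaced by $r\gtrsim8\epsilon/N$.

• **When CIE templates lose the signal.** The loss of SNR obeys a different criterion. Any $t\in\mathcal T(r)$ lies within $\kappa N^2/8$ of the straight line through $t_1$ and $t_N$. For $\kappa N^2\le8$, Eq. (3) therefore gives
$${\rm FF}\ge1-\kappa^2N^4/128 .\tag{6}$$

Conversely, let $N\ge3$, $u=\lfloor N/3\rfloor$ and $\kappa\ge4\ell/u^2$. Consider the UIE signal with $t_1=\Delta_1=W$ and second difference $4\ell/u^2$. It belongs to $\mathcal T(r)$ and satisfies $t_n-2t_{n+u}+t_{n+2u}=4\ell$.

Suppose these three echoes all overlapped pulses of a CIE template with interval $\Delta t\ge W$. Then $4\ell$ would lie at a distance less than $4\ell$ from a multiple of $\Delta t$, which is impossible. Taking $n=1,\dots,u$, we see that the template misses at least $u$ echoes entirely. For equal signal amplitudes and any template amplitudes,
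$${\rm FF}^2\le1-\lfloor N/3\rfloor/N .\tag{7}$$
CIE templates thus start to fail at $rWN^2\asymp1$, whatever the SNR.

• **Overlap with a randomly drifting train.** To treat arbitrary templates and searches, we construct a prior on $\mathcal T(r)$ for $0<r\le1/N$. Put
$$\lambda=\kappa/2,\qquad L=\lceil\lambda^{-1/2}\rceil,\qquad J=\lceil N/L\rceil ,$$
and divide the echoes into consecutive blocks $I_1,\dots,I_J$ of length $L$, the last possibly shorter. Set $t_{-1}=-3W/2$, $t_0=0$, and
$$t_n-2t_{n-1}+t_{n-2}=\lambda\xi_j\qquad(n\in I_j).\tag{8}$$
The $\xi_j$ are independent, with density $\varphi(\xi)=\frac{15}{16}(1-\xi^2)^2$ on $[-1,1]$. Since $\lambda N\le W/2$, all these trains lie in $\mathcal T(r)$.

Fix any other times $s_1<\dots<s_N$ separated by at least $W$. Let $E=\bigcup_m(s_m-\ell,s_m+\ell)$, and write
$$\langle h_t,h_s\rangle=\mu^2S,\qquad S=\sum_nH_n(t_n),\qquad H_n(x)=\mu^{-2}A_n\langle g_n(\cdot-x),h_s\rangle .$$
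Note that $|H_n|\le\mathbf 1_E$.

**Lemma.** *There is a constant $C_1$, depending only on $\ell$, such that for every $s$*
$$\mathbb E\exp\left(\frac{|S|}{C_1L}\right)\le2 .\tag{9}$$

In other words, a drifting train matches a given template over only about $L$ echoes, however long it is.

*Proof.* We proceed in four steps.

*Step 1: hitting probabilities.* Linear images of independent log-concave variables are log-concave. Also, a log-concave density in one or two dimensions with zero mean and identity covariance is at most $Ce^{-c|x|}$, with absolute constants [19].

Let $(X,Y)$ be log-concave, and put $\sigma_X^2={\rm Var}\,X$ and $\sigma_{Y|X}^2=\min_\beta{\rm Var}(Y-\beta X)$. Apply the envelope to $X$ and the regression residual of $Y$, both standardized. The components of $E$ have length $2\ell$, and their centers are at least $W$ apart. Integrating first over $Y$ and then over $X$ gives
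$$\Pr(X\in E)\le Cf(\sigma_X),\qquad\Pr(X\in E,\,Y\in E)\le Cf(\sigma_X)f(\sigma_{Y|X}),\tag{10}$$
where $f(\sigma)=\min(1,\sigma^{-1}+W^{-1})$.

*Step 2: coincidences in one block.* Define
$$X_j=\sum_{n\in I_j}H_n(t_n),\qquad Y_j=\sum_{n\in I_j}\mathbf 1_E(t_n),$$
so that $|X_j|\le Y_j\le L$. Condition on $\mathcal F_i=\sigma(\xi_1,\dots,\xi_i)$, and put $q=j-i\ge1$.

For $n\in I_j$ and $k\ge1$, the coefficient of $\xi_{j-k}$ in $t_n$ is
$$\lambda L^2(k+\eta_n),\qquad\eta_n=\frac{n-(j-1)L-(L-1)/2}{L}\in(-\tfrac12,1],\tag{11}$$
and $\lambda L^2\ge1$. For $q\ge3$ this gives ${\rm Var}\,t_n\ge cq^3$. If $n+u$ is in the same block, then $\eta_{n+u}=\eta_n+u/L$. Least squares then gives
$$\min_\beta{\rm Var}(t_{n+u}-\beta t_n)\ge c\min_\beta\sum_{k=1}^{q-1}\left[(1-\beta)(k+\eta_n)+\frac uL\right]^2\ge c\,\frac{u^2}{L^2}\,\frac{(q-1)(q-2)}{12q}.$$

We insert these variances in Eq. (10), and use $\sum_{u=1}^L\min[1,L/(u\sqrt q)]\le Lq^{-1/2}(1+\ln q)$. The result is
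$$\mathbb E[Y_j^2|\mathcal F_i]\le y_q\equiv CL\left(q^{-3/2}+\frac1W\right)\left(1+\frac{L(1+\ln q)}{\sqrt q}+\frac LW\right).\tag{12}$$
For $q\le2$ this holds because $Y_j\le L$. Only log-concavity and a lower bound on the variances were used. Hence Eq. (12) also holds if one $\xi$ is made uniform on $[-1,1]$.

Since $N\lambda\le W/2$ and $N\le W^2$, we have $J/L\le1+W$ and $J\le1+W^{3/2}$. Therefore
$$\sum_{q=1}^Jy_q\le CL^2\left[1+\frac J{LW}+\frac{\sqrt J\,(1+\ln J)}W+\frac J{W^2}\right]\le CL^2 .\tag{13}$$

*Step 3: cancellation between blocks.* By Eq. (2), the primitive $G_n(x)=\int_0^xg_n$ vanishes outside $[0,\ell]$, and $\|G_n\|\le\ell$. Thus $H_n=U_n''$, where
$$U_n(x)=-\mu^{-2}A_n\sum_mA_m\langle G_n(\cdot-x),G_m(\cdot-s_m)\rangle,\qquad|U_n|\le\ell^2\,\mathbf 1_E .$$

Let $j>i$ and $k\ge j+2$. The sum $X_j$ does not depend on $\xi_{j+1}$. By Eq. (11), each $t_m$ with $m\in I_k$ is affine in $\xi_{j+1}$, with slope at least $(k-j)/4$.

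Integrate $X_k$ by parts twice in $\xi_{j+1}$. There are no boundary terms, because $\varphi=\varphi'=0$ at $\pm1$. As $\varphi''$ is bounded, we obtain
$$\big|\mathbb E[X_jX_k|\mathcal F_i]\big|\le\frac C{(k-j)^2}\,\tilde{\mathbb E}[Y_jY_k|\mathcal F_i]\le\frac{C\,(y_{j-i}+y_{k-i})}{(k-j)^2},$$
where $\xi_{j+1}$ is uniform under $\tilde{\mathbb E}$. For $|k-j|\le1$ we use $2|X_jX_k|\le Y_j^2+Y_k^2$. Summing over $j,k$ and using Eq. (13),
$$\mathbb E\Big[\Big(\sum_{j>i}X_j\Big)^2\,\Big|\,\mathcal F_i\Big]\le CL^2\qquad\text{for all }i\ge0.\tag{14}$$

*Step 4: the exponential tail.* This is the John–Nirenberg argument for the martingale $M_i=\mathbb E[S|\mathcal F_i]$. By Eq. (14), $M_i$ lies within $CL$ of $X_1+\dots+X_i$. Hence $|M_0|$ and all jumps of $M$ are at most $CL$. Also, $\mathbb E[(M_J-M_i)^2|\mathcal F_i]\le CL^2$.

By Kolmogorov's maximal inequality, there is a $C'$ such that, after any stopping time, $M$ moves by more than $C'L$ with conditional probability at most $1/4$. Applying this at successive exit times gives $\Pr[|S|>(k+1)CL]\le4^{-k}$ for all $k\ge0$. Eq. (9) follows for large enough $C_1$. ∎

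• **A few more parameters do not suffice.** Let $0<\kappa\le1$ and $r\le1/N$, so that $L\asymp\kappa^{-1/2}$. Take any bank of $K$ templates $h_s$, with times separated by at least $W$. Jensen's inequality and Eq. (9) give $\mathbb E\max_s|S|\le C_1L\ln(2K)$. Hence some train in $\mathcal T(r)$ has
$${\rm FF}\le\frac{C\ln(2K)}{N\sqrt{rW}} .\tag{15}$$
A bank that covers $\mathcal T(r)$ must therefore have a size exponential in $N\sqrt{rW}$.

Now let the template times range over a subset of $[0,2NW]^N$ that lies in a linear space of dimension $p$. CIE templates have $p=2$, and UIE templates have $p=3$. By the usual volume bound, this set has a net of at most $(1+4N^2W)^p$ points with timing error at most $1/N$. Passing to the net changes each normalized overlap by at most $1/N$. Thus some train has
$${\rm FF}\le\frac{Cp\ln W}{N\sqrt{rW}}.\tag{16}$$
Once $N\sqrt{rW}\gg\ln W$, full-length CIE and UIE templates both recover only a small fraction of its SNR.

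## IV. Forecast on detection thresholds

We now optimize over all searches.

**Result 1.** *For $1\le N\le W^2$ and $0\le r\le1$,*
$$\rho_*^2\asymp\ln W+N\ln\left(1+\sqrt{W\min(r,1/N)}\right),\tag{17}$$
*with constants depending only on $\ell$, $Q$ and $\alpha$. For $r\le1/N$ the same holds with $\ln(W/\alpha)$ in place of $\ln W$, and with constants independent of $\alpha$.*

We prove it by giving two searches and then the lower bound.

• **Tracking search.** Choose a block length $L$ and a grid spacing $\delta\le1$ such that
$$e\equiv\frac\delta2+\frac\kappa2\left\lfloor\frac{L^2}4\right\rfloor\le1 .$$
Let $J=\max(1,\lceil(N-1)/L\rceil)$. A template places echo $1+jL$ at time $\delta k_j$, for integers $k_0,\dots,k_J$, and interpolates linearly in between. Only its first $N$ echoes are used. We require
$$\delta k_0\in[W-\tfrac\delta2,\,2W+\tfrac\delta2],\qquad\delta(k_{j+1}-k_j)\in[LW-\delta,\,2LW+\delta],$$
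$$|k_{j+1}-2k_j+k_{j-1}|\le\lceil\kappa L^2/\delta\rceil+1 .$$
The number of templates is at most
$$K=\left(\frac W\delta+2\right)\left(\frac{LW}\delta+3\right)B^{J-1},\qquad B=2\left\lceil\frac{\kappa L^2}\delta\right\rceil+3 .\tag{18}$$

Given $t\in\mathcal T(r)$, extend it with a constant interval and round each $t_{1+jL}$ to the grid. The second differences of these times are at most $\kappa L^2$. Rounding changes them by less than $2\delta$, so the resulting template is in the bank. Its timing error is at most $e$, and Eq. (3) gives ${\rm FF}\ge1-e^2/2$.

We claim a detection when $\max_s\langle d,h_s\rangle/\rho>\sqrt{2\ln(K/\alpha)}$. The union bound limits the false alarm probability to $\alpha$. Every train is detected with probability at least $0.9$ once
$$\rho\ge\frac{\sqrt{2\ln(K/\alpha)}+1.29}{1-e^2/2}.\tag{19}$$
This guarantee holds for any amplitude profile and needs only $W\ge\ell+1$.

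The statistic is a sum over blocks. It can therefore be maximized by dynamic programming on the pairs $(k_j,k_{j+1})$. Given the single-pulse filter outputs, this takes $O(N^2W^2(L+B)/\delta^2)$ operations.

Take $\delta=1$ and $L=\min[N,\max(1,\lfloor\kappa^{-1/2}\rfloor)]$. Then $e\le5/8$ and
$$\ln K\le C\left[\ln W+N\ln(1+\sqrt\kappa)\right].$$
This proves the upper bound in Result 1 for $r\le1/N$. It also does so for any $r$ when $N$ is bounded by a constant $N_0$.

• **Counting search.** For $r>1/N$ and $N\ge N_0$, we ignore the timing law. Here the constants may depend on $\alpha$. Integrate the data over $M\le3NW$ unit time bins covering all allowed trains. This gives independent Gaussian variables $z_k$ of unit variance.

By the Poincaré inequality and Eq. (2), the bin averages of $g_n$ retain at least $1-\pi^{-2}$ of its squared norm. A pulse meets at most $\ell+2$ bins, and different pulses meet different bins. Moreover, at least $N/(2Q)$ echoes have $A_n^2\ge\rho^2/(2N)$. Hence at least $N/(2Q)$ bins have $|\mathbb Ez_k|\ge v$, where $v^2=c\rho^2/N$.

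Count the bins with $|z_k|>\tau$. Let $\pi(v)$ be the exceedance probability for a bin with mean $v$, which increases with $|v|$. The signal raises the mean count above $M\pi(0)$ by at least $N[\pi(v)-\pi(0)]/(2Q)$. The variance of the count never exceeds its mean. By Chebyshev's inequality, the test with threshold $M\pi(0)+\sqrt{M\pi(0)/\alpha}$ succeeds if
$$N[\pi(v)-\pi(0)]\ge C\left(1+\sqrt{M\pi(0)}\right).\tag{20}$$

Choose $\tau$ so that $\pi(0)=\varepsilon\min(1,N/W)$, with a small constant $\varepsilon\le1/4$. Then $M\pi(0)\le3\varepsilon N^2$ and $\pi(\tau)\ge1/2$. For $\varepsilon$ small and $N_0$ large, Eq. (20) therefore holds at $v=\tau$, where $\tau^2\le2\ln[1/\pi(0)]$.

If $N\ge W$, then $\tau$ is a constant and $\pi(v)-\pi(0)\ge c\min(v^2,1)$. Once $N/W$ exceeds a large constant, $v^2=C\sqrt{W/N}$ already suffices. In all cases, $\rho^2\ge CN\ln(1+\sqrt{W/N})$ is enough for detection. This completes the upper bound.

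• **No search does better.** For a prior on $\mathcal T(r)$, the Bayes factor of signal against noise is
$$\Lambda=\mathbb E_s\exp\left(\langle d,h_s\rangle-\rho^2/2\right).$$
In pure noise its second moment is $\mathbb E_{t,s}\,e^{\mu^2S}$, where $t$ and $s$ are independent draws from the prior. By the Cauchy–Schwarz inequality, the prior-averaged detection probability of any search is at most $(\alpha\,\mathbb E\,e^{\mu^2S})^{1/2}$. Detection therefore fails whenever $\mathbb E\,e^{\mu^2S}\le2$. Since $\mathcal T(r)$ grows with $r$, it is enough to consider $r\le1/N$.

*Unknown constant interval.* Let $t_n=n\Delta t$, with $\Delta t$ uniform on $[W,2W]$. Then $\Pr(t_n\in E)\le6\ell/W$, and convexity gives $\mathbb E\,e^{\mu^2S}\le1+6\ell e^{N\mu^2}/W$. Thus $Q\rho_*^2\ge\ln(W/6\ell)$. Even for known arrival times, the Neyman–Pearson lemma gives $\rho_*^2\ge c\ln(1/\alpha)$.

*Weak drift, $0<\kappa<2$.* Use the prior (8). By Eq. (9), detection fails for $\mu^2\le1/(C_1L)$. Hence $\rho_*^2\ge cN\sqrt\kappa$.

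*Strong drift, $\kappa\ge2$.* Use the same prior, which now has $L=1$. Given $\mathcal F_n$, the variance of $t_{n+u}$ is at least $c\kappa^2u^3$. Eq. (10) and $N/W\le1/\kappa$ give
$$\sum_{u=1}^{N-n}\Pr(t_{n+u}\in E\,|\,\mathcal F_n)\le C_2/\kappa .$$
Expand $\prod_n[1+(e^{\mu^2}-1)\mathbf 1_E(t_n)]$, and apply this bound repeatedly, starting from the last index. We obtain
$$\mathbb E\,e^{\mu^2S}\le\sum_{k\ge0}\left[(e^{\mu^2}-1)\,C_2/\kappa\right]^k .$$
This is at most 2 for $\mu^2\le\ln[1+\kappa/(2C_2)]$. Hence $\rho_*^2\ge cN\ln(1+\kappa)$.

The largest of these lower bounds is at least their average, which proves Result 1. ∎

When the drift per echo is large compared with the timing resolution, we can also find the constant.

**Result 2.** *Take equal amplitudes, fix $\ell$ and $\alpha$, and let $W\to\infty$ with $\kappa=W^a$.*

*(a) If $N\ge2$ is fixed and $0\le a\le1$, then*
$$\rho_*^2=(2+o(1))\ln\left(W^2\kappa^{N-2}\right).\tag{21}$$

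*(b) If $N=\lfloor W^b\rfloor$, with $a,b>0$ and $a+2b<1$, then*
$$\frac{\rho_*^2}N=(1+o(1))\times\begin{cases}2\left(\sqrt{\ln(\kappa N^3)}-\sqrt{\ln N}\right)^2,&b\le a/6,\\[4pt]\frac43\ln\kappa,&b\ge a/6.\end{cases}\tag{22}$$

The upper bound in (a) is Eq. (19) with $L=1$ and arbitrarily small fixed $\delta$. The tracking search is thus asymptotically optimal for short trains. In (b), the same formula only gives $2\ln\kappa$ per echo, and a different search is needed.

For the proof, write $\mu^2=2m\ln W$. In case (b) put
$$\gamma=\min(b,a/6),\qquad m_*=\left(\sqrt{a+3\gamma}-\sqrt\gamma\right)^2 .$$
Eq. (22) then says that the critical value of $m$ is $m_*$.

• **Linking the loudest echoes.** Fix $0<\gamma'<\gamma$ and $\delta\le1$. Form $J=\lfloor N/L\rfloor$ blocks of $L=\lfloor W^{\gamma'}\rfloor$ echoes. A template now keeps only one echo $n_j$ from each block, at a time $s_j\in\delta\mathbb Z\cap[0,3NW]$. We require $s_{j+1}-s_j\ge\ell$. We also require $s_{j+2}$ to lie within $6\kappa L^2$ of the linear extrapolation through $(n_j,s_j)$ and $(n_{j+1},s_{j+1})$.

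For a true train, the extrapolation error is at most $3\kappa L^2$, and rounding to the grid adds at most $3\delta L$. Every selection of one true echo per block therefore gives a template in the bank.

After the first two blocks, there are at most $13\kappa L^3/\delta$ choices per block. Since $J\to\infty$, the bank size satisfies $\ln K\le J(a+3\gamma'+o(1))\ln W$. We compare the maximum over the bank of
$$J^{-1/2}\sum_j\langle d,g_{n_j}(\cdot-s_j)\rangle$$
with $\sqrt{2\ln(K/\alpha)}$, which again limits the false alarm probability to $\alpha$.

With a signal present, the filter outputs at the rounded true times are independent unit-variance Gaussians with means at least $\mu(1-\delta^2/8)$. The largest output in a block has mean at least
$$\mu(1-\delta^2/8)+(1-o(1))\sqrt{2\ln L},$$
and variance at most 1 by the Gaussian Poincaré inequality. Selecting this output in each block, we detect the train with probability tending to one if
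$$\sqrt m\,(1-\delta^2/8)+\sqrt{\gamma'}>\sqrt{a+3\gamma'} .$$
Letting $\delta\to0$ and $\gamma'\to\gamma$ covers every $m>m_*$.

• **Matching lower bounds.** We now estimate the Bayes factor with the signal present. Draw the true times $t$ from the prior, and set $\zeta_n=\langle\nu,g_n(\cdot-t_n)\rangle$. These are independent standard Gaussians.

For a second train $s$, let $O$ be the set of true echoes that it overlaps. Put $R_n=\langle g_n(\cdot-t_n),h_s\rangle/\mu$, so that $|R_n|\le1$ and $R_n=0$ for $n\notin O$. Averaging the likelihood ratio of $s$ over the noise orthogonal to the true pulses gives
$$\prod_{n\in O}e^{\mu R_n(\mu+\zeta_n)-\mu^2R_n^2/2}\le\prod_{n\in O}w_n,\qquad w_n=e^{\mu^2/2+\mu|\zeta_n|}.$$
Therefore
$$\mathbb E[\Lambda\,|\,t,\zeta]\le1+Z,\qquad Z=\sum_{D\ne\emptyset}\Pr\nolimits_s(D\subseteq O)\prod_{n\in D}w_n ,\tag{23}$$
where $D$ runs over subsets of $\{1,\dots,N\}$.

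Suppose $Z\to0$ in probability. Markov's inequality then gives $\Pr(\Lambda>3)\le1/3+o(1)$. Any search detects with average probability at most $\Pr(\Lambda>3)+3\alpha$, which is eventually below $0.9$. It remains to choose priors for which $Z\to0$.

*Case (a).* Take $s_1$ uniform on $[W,2W]$, the first interval uniform on $[5W/4,7W/4]$, and the second differences uniform on $[-\kappa/(4N),\kappa/(4N)]$, all independent. Any $k$ of the arrival times have joint density at most $C_NW^{-e_k}$, where
$$e_1=1,\qquad e_k=2+(k-2)a\quad(k\ge2).$$
To see this for $k\ge2$, let the selected indices be $n_1<\dots<n_k$. Change variables from $s_1$, the first interval, and the second differences ending at $n_3,\dots,n_k$, holding the others fixed. The Jacobian is block triangular, with determinant $n_2-n_1\ge1$. For $k=1$, use $s_1$ alone.

It follows that $\Pr_s(D\subseteq O)\le C_NW^{-e_{|D|}}$. Also, $w_n=W^{m+o(1)}$ in probability. Since $e_k/k$ is nonincreasing, $Z\to0$ for $m<e_N/N$. This proves Eq. (21).

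*Case (b).* We use a multiscale drift, adapted from Ref. [14]. Let $P=\lfloor\log_2N\rfloor+1$, $s_{-1}=-3W/2$, $s_0=0$, and
$$s_n-2s_{n-1}+s_{n-2}=\frac\kappa P\sum_{p=0}^{P-1}\xi_{p,\lceil n/2^p\rceil},$$
with independent variables $\xi$ uniform on $[-1,1]$. We have $|s_n-3Wn/2|\le\kappa N^2=o(W)$. These trains thus lie in $\mathcal T(r)$, and only echoes with the same index can overlap.

Each range $(n,n+u]$ contains a dyadic block of length $2^p>u/4$. The variable of this block does not affect $s_1,\dots,s_n$. It enters $s_{n+u}$ with coefficient at least $\kappa u^2/(32P)$. For $D=\{n_1<\dots<n_k\}$ and $n_0=0$, we integrate these variables from last to first and find
$$\Pr\nolimits_s(D\subseteq O)\le\prod_{i=1}^k\frac{32\,\ell P}{\kappa\,(n_i-n_{i-1})^2}.$$

For $0<\theta\le1/2$, we have $(\sum x_i)^\theta\le\sum x_i^\theta$ and $\mathbb E\,w_n^\theta\le2W^{m\theta(1+\theta)}$. Hence $\mathbb E\,Z^\theta\le\sum_{k\ge1}\chi^k$, where
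$$\chi=2W^{m\theta(1+\theta)}\sum_{u=1}^N\left(\frac{32\,\ell P}{\kappa u^2}\right)^\theta=W^{\,m\theta(1+\theta)-a\theta+b(1-2\theta)+o(1)} .\tag{24}$$

Choose $\theta=\sqrt{\gamma/m_*}$. If $b\ge a/6$, then $m_*=2a/3$ and $\theta=1/2$. If $b\le a/6$, then $\theta\le1/2$ and $m_*+2\sqrt{bm_*}=a+2b$. In both cases the exponent in Eq. (24) vanishes at $m=m_*$, so it is negative for $m<m_*$. Then $Z\to0$, which completes the proof of Result 2. ∎

• **Examples.** Table I evaluates the explicit guarantee (19). The first row has approximately the timing parameters of the injection in Ref. [9], with $\Omega=2\pi\times250$ Hz. The other rows have a frequency, interval and train length similar to the benchmark of Ref. [6].

| $W$ | $N$ | $\kappa$ | $L$ | $\delta$ | bound on $\ln K$ | sufficient SNR |
|---|---|---|---|---|---|---|
| 60 | 10 | 7 | 1 | 0.6 | 35.7 | 11.1 |
| 400 | 200 | 0 | 199 | 0.4 | 19.2 | 8.7 |
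| 400 | 200 | 0.004 | 20 | 0.4 | 38.4 | 11.8 |

*Table I. SNR sufficient to detect every train in $\mathcal T(r)$ with probability 0.9 at $\alpha=10^{-3}$, for pulses obeying Eq. (2). The entries are values of Eqs. (18) and (19), not simulation results.*

In the last row $r=10^{-5}$, and the train can depart from its initial constant-interval timing by about 80 radians. Allowing every such drift raises the sufficient SNR only from 8.7 to 11.8.

## V. Discussions

We have determined how much an unknown interval law costs in an echo search. The answer has three ranges.

- For $r\lesssim1/(WN^2)$, CIE templates recover most of the SNR.
- For larger $r$ up to $1/N$, the tracking search is optimal up to a constant. When $rW\le1$, each stretch of $(rW)^{-1/2}$ echoes adds a constant to the required $\rho^2$.
- For $r\ge1/N$, the threshold saturates. For long trains, a count of loud time bins is then optimal up to a constant.

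The value of $r$ need not be known to reach Eq. (17). One can run the searches for $r=1,1/2,1/4,\dots$ down to $1/(WN^2)$ and share the false alarm probability among them. This adds only $O(\ln\ln W)$ to $\ln(K/\alpha)$.

These results refine the proposal of Ref. [9]. UIE templates are appropriate if the drift is known to be linear, but by Eq. (16) they do not protect against an unknown law.

There is also a limit to what any enlarged bank can achieve. For equal amplitudes, $\kappa\le1$ and $r\le1/N$, apply Eq. (19) to the first $\min(N,\lfloor\kappa^{-1/2}\rfloor)$ echoes alone. This truncated CIE search succeeds at $\rho^2=C(1+N\sqrt\kappa)\ln(W/\alpha)$. Tracking replaces this product by the sum $\ln(W/\alpha)+N\sqrt\kappa$, and Result 1 shows that no further gain in order is possible. For strong drift, Result 2(b) gives a different prescription: the optimal constant is reached by keeping about one echo in every $\kappa^{1/6}$, when the train is long enough.

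Our analysis assumes stationary Gaussian noise, and separated pulses whose shapes and relative amplitudes are known and independent of the timing. The lower bounds carry over to any larger signal class that contains ours. The searches would have to be extended to cover unknown shapes or overlapping echoes. We have not determined the exact constant outside the two regimes of Result 2, and we make no claim for $N>W^2$.

## References

[1] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.19021.

[2] V. Cardoso, E. Franzin and P. Pani, Phys. Rev. Lett. **116**, 171101 (2016).

[3] V. Cardoso and P. Pani, Living Rev. Relativ. **22**, 4 (2019).

[4] J. Abedi, H. Dykaar and N. Afshordi, Phys. Rev. D **96**, 082004 (2017).

[5] J.-W. Luo and Y.-S. Piao, arXiv:2609.18337.

[6] D. Wu, X.-L. Zhang, Q.-G. Huang and J. Ren, arXiv:2512.24730.

[7] Y.-T. Wang, Z.-P. Li, J. Zhang, S.-Y. Zhou and Y.-S. Piao, Eur. Phys. J. C **78**, 482 (2018).

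[8] V. Vellucci, E. Franzin and S. Liberati, arXiv:2205.14170.

[9] Y.-T. Wang, J. Zhang, S.-Y. Zhou and Y.-S. Piao, Eur. Phys. J. C **79**, 726 (2019), arXiv:1904.00212.

[10] Y.-T. Wang and Y.-S. Piao, arXiv:2010.07663.

[11] É. Chassande-Mottin and A. Pai, Phys. Rev. D **73**, 042003 (2006).

[12] E. J. Candès, P. R. Charlton and H. Helgason, Appl. Comput. Harmon. Anal. **24**, 14 (2008).

[13] E. Arias-Castro, E. J. Candès, H. Helgason and O. Zeitouni, Ann. Statist. **36**, 1726 (2008).

[14] O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).

[15] Y. Baraud, Bernoulli **8**, 577 (2002).

[16] M. Birkner, Electron. Commun. Probab. **9**, 22 (2004).

[17] F. L. Toninelli, Ann. Appl. Probab. **18**, 1569 (2008); B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, Commun. Math. Phys. **287**, 867 (2009).

[18] L. Lindblom, B. J. Owen and D. A. Brown, Phys. Rev. D **78**, 124020 (2008).

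[19] A. K. H. Kim and R. J. Samworth, Ann. Statist. **44**, 2756 (2016).
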